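\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{\bf Spreading along a line with nonlocal diffusion:\\
a short proof by Gaussian sub-solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Roquejoffre and Rossi showed that a Fisher-KPP population in a
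half-plane, coupled with nonlocal diffusion on the boundary line, spreads along
the line at a definite speed. This speed exceeds the classical one exactly when
the diffusion on the line is above a threshold.

We give a short proof of their theorem, which consists in comparing the solution
with explicit functions. The main one is a Gaussian minus a constant. It yields
both the sharp lower bound on the speed and the convergence to equilibrium behind
the front. No complex waves, truncated domains, regularity estimates or Liouville
theorem are needed. We also obtain two-sided bounds on the speed in terms of the
intensity $D$ and the range $L$ of the diffusion. They show in which sense the
speed is asymptotically proportional to $\sqrt{DL^2}$.
\end{abstract}

\tableofcontents

\section{Invasions along a line of nonlocal diffusion}

The road-field system was introduced by Berestycki, Roquejoffre and Rossi
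\cite{BRR2} to measure how much a transportation line speeds up a biological
invasion. When the diffusion is $D\partial_{xx}$ on the line and $d\Delta$ in the
adjacent half-plane, they found that the line increases the speed if and only if
$D>2d$. With a fractional Laplacian on the line, propagation is exponentially
fast \cite{BCRR}. The case of jumps of bounded length is treated in \cite{BRR},
and the purpose of this note is to give an elementary proof of the main result of
that paper, \cite[Theorem~2.3]{BRR}.

\subsection{The model}

Let $K\geq0$ be a smooth even function of unit mass supported in $[-1,1]$. For
$L>0$ put $K_L(x)=L^{-1}K(x/L)$ and
\[
\J u(x)=\int_\RR K_L(h)\big(u(x-h)-u(x)\big)\,dh.
\]
The density $u(t,x)$ on the road and the density $v(t,x,y)$ in the field solve
\begin{equation}\label{sys}
\left\{
\begin{array}{rll}
\partial_tv-d\Delta v\,=&f(v) &\quad(t>0,\ x\in\RR,\ y>0)\\
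-d\partial_yv\,=&\mu u-\nu v &\quad(t>0,\ x\in\RR,\ y=0)\\
\partial_tu-D\J u\,=&\nu v-\mu u &\quad(t>0,\ x\in\RR,\ y=0),
\end{array}
\right.
\end{equation}
where $d,D,\mu,\nu>0$. The function $f$ is locally Lipschitz-continuous on $\RR$
and differentiable at $0$. With $r:=f'(0)$, it satisfies
\[
f(0)=f(1)=0,\qquad 0<f(s)\leq rs\ \text{ for }0<s<1,\qquad
f(s)<0\ \text{ for }s>1.
\]
We write $E:=(\nu/\mu,1)$ for the positive equilibrium and $c_K:=2\sqrt{dr}$ for
the speed in the absence of the road. Inequalities between pairs are
componentwise.

\subsection{Earlier proofs}

The upper bound on the speed comes from exponential super-solutions, and we keep
that argument. The difficulty is the lower bound. In \cite{BRR}, following
\cite{BRR2}, the linearised system is restricted to a wide strip, Rouch\'e's
theorem provides complex plane waves, and their real parts are cut off along
nodal sets. The case where the road has no effect is treated separately.
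Convergence to $E$ then requires a Liouville theorem, which rests on uniform
bounds for the derivatives and on a classification result from \cite{BRR3}.

Other methods are available when the diffusion on the road is local. Giletti,
Monsaingeon and Zhou \cite{GMZ} use generalised principal eigenvalues, and Zhang
\cite{Z} uses monotone semiflows in strips. Henderson and Lam \cite{HL} pass to a
Hamilton-Jacobi limit; see also \cite{HQS} for a related model. The function
$\Lambda$ below is the analogue of the principal eigenvalue of \cite{GMZ} and of
the effective road Hamiltonian of \cite{HL}.

Our sub-solution also has classical antecedents. Localising an exponential and
moving it at its group velocity goes back to the damped trigonometric
sub-solutions of Diekmann \cite{D} and Weinberger \cite{W}. Jin and Zhou
\cite{JZ} recently used such sub-solutions to treat scalar nonlocal equations
without regularity estimates. Letting the profile in $y$ follow the local decay
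rate in $x$ is in the spirit of Evans' perturbed test functions \cite{Ev}, and a
Gaussian minus a constant is the barrier of Hopf's lemma \cite{PW}. What we add
is the observation that, for a suitably sheared Gaussian, the three inequalities
required by \eqref{sys} hold globally, each by comparing a convex function with
its tangent line.

\medskip
Section~\ref{s:main} states the result, and Section~\ref{s:mp} contains the
maximum principle. The spreading property is proved in Section~\ref{s:spread},
and the dependence on $D$ and $L$ in Section~\ref{s:DL}. Section~\ref{s:disc}
indicates two extensions.

\section{Main result}\label{s:main}

\subsection{The speed}

Exponentials are eigenfunctions of $\J$: we have $\J e^{-ax}=\vp_L(a)e^{-ax}$,
where
\[
\vp_L(a):=\int_\RR K_L(h)(e^{ah}-1)\,dh=\vp_1(aL)
\]
is even, and positive for $a\neq0$. For $b>-\nu/d$, with $b_+=\max(b,0)$, set
\[
g(b):=\mu-\frac{\mu\nu}{\nu+db},\qquad H(b):=r+db_+^2+g(b).
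\]
Since $H'\geq g'>0$, the function $H$ is an increasing $C^1$ diffeomorphism from
$(-\nu/d,+\infty)$ onto $\RR$, with $H(0)=r$. Thus
$B(a):=H^{-1}\big(D\vp_L(a)-da^2\big)$ is of class $C^1$ on $\RR$, and so is
\begin{equation}\label{Lambda}
\Lambda(a):=r+da^2+dB(a)_+^2=D\vp_L(a)-g(B(a)).
\end{equation}
The second equality is just the definition of $B$. We have $\Lambda(0)=r$ and
$\Lambda(a)\geq r+da^2$, so the following minimum is attained:
\begin{equation}\label{c*}
c_*:=\min_{a>0}\frac{\Lambda(a)}a>0.
\end{equation}

\subsection{Propagation and enhancement}

We call a pair $(u,v)$ \emph{classical} if it is continuous for $t\geq0$,
$y\geq0$ and, for $t>0$, the derivatives appearing in \eqref{sys} are continuous
where they appear ($\partial_yv$ up to $y=0$). Like \cite[Theorem~2.3]{BRR}, the
next statement concerns a given solution. The existence of that solution is a
separate result, \cite[Theorem~2.1]{BRR}, which plays no part in the proof.

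\begin{Th}\label{main}
Let $(u,v)$ be a bounded classical solution of \eqref{sys} with initial datum
$(0,v_0)$, where $v_0\geq0$, $v_0\not\equiv0$ is continuous and compactly
supported.
\begin{enumerate}
\item[(i)] For every $\e>0$, as $t\to+\infty$ and locally uniformly in $y\geq0$,
\[
\sup_{|x|\leq(c_*-\e)t}\big|(u(t,x),v(t,x,y))-E\big|\to0,\qquad
\sup_{|x|\geq(c_*+\e)t}\big|(u(t,x),v(t,x,y))\big|\to0.
\]
\item[(ii)] Let $D_*:=2r/\vp_L\big(\sqrt{r/d}\big)$. Then $c_*=c_K$ if
$D\leq D_*$, and $c_*>c_K$ if $D>D_*$.
\item[(iii)] There are a constant $C$, independent of $D$ and $L$, and a
continuous non-increasing function $W$, independent of $L$, such that for all
$D,L>0$
\begin{equation}\label{twosided}
W(D)\leq\frac{c_*}{\sqrt{DL^2}}\leq\Big(1+\frac C{DL^2}\Big)W(D).
\end{equation}
Moreover $W(+\infty)>0$ and $W(0^+)=+\infty$.
\end{enumerate}
\end{Th}

In \cite{BRR}, the last assertion is that $c_*/\sqrt{DL^2}$ has a positive limit
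as $DL^2\to+\infty$. By \eqref{twosided}, this is true when $D\to+\infty$ with
$L$ fixed, when $L\to+\infty$ with $D$ fixed, and more generally whenever
$DL^2\to+\infty$ and $D\to D_0\in(0,+\infty]$. The limit is $W(D_0)$. Since $W$
is not constant, the assertion is false if it is read as a single limit over all
pairs $(D,L)$ with $DL^2\to+\infty$, and (iii) is its precise form. The
computation in \cite{BRR} replaces $\vp_L$ by its quadratic Taylor polynomial,
which corresponds to $D_0=+\infty$.

\section{Maximum principle and a-priori bounds}\label{s:mp}

The last two equations of \eqref{sys} read $\cB(u,v)=\cR(u,v)=0$, where, on
$y=0$,
\[
\cB(U,V):=-d\partial_yV+\nu V-\mu U,\qquad
\cR(U,V):=\partial_tU-D\J U+\mu U-\nu V.
\]
Note that $\cB(E)=\cR(E)=0$. All our comparisons rely on the following variant of
\cite[Proposition~3.2]{BRR2}.

\begin{Lemma}\label{mp}
Let $(U,V)$ be classical and bounded from below for $0\leq t\leq T$, and
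nonnegative at $t=0$. Suppose that $\cB(U,V)\geq0$, $\cR(U,V)\geq0$ and, for some
constant $M$,
\[
\partial_tV-d\Delta V\geq MV\quad\text{wherever }V<0.
\]
Then $(U,V)\geq0$ for $0\leq t\leq T$.
\end{Lemma}

\begin{proof}
Let $Z=(Z_1,Z_2):=e^{Nt}\cosh x\,\big(\nu/\mu,\cosh(y-1)\big)$. Then $\cB(Z)>0$.
Since $\J\cosh=\vp_L(1)\cosh$, for $N$ large we also have $\cR(Z)>0$ and
$\partial_tZ_2-d\Delta Z_2>MZ_2$.

For $\eta>0$, the pair $(\tilde U,\tilde V):=(U,V)+\eta Z$ is positive at $t=0$,
and each component is positive outside a compact set. Suppose that there is a
first time at which a component vanishes. At a zero of $\tilde U$ we have
$\partial_t\tilde U\leq0\leq\J\tilde U$, whence $\cR(\tilde U,\tilde V)\leq0$. At
a zero of $\tilde V$ with $y=0$ we have $\partial_y\tilde V\geq0$, whence
$\cB(\tilde U,\tilde V)\leq0$. At a zero of $\tilde V$ with $y>0$ we have $V<0$,
whence $0\geq\partial_t\tilde V-d\Delta\tilde V>M\tilde V=0$. All three cases are
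impossible. It remains to let $\eta\to0$.
\end{proof}

From now on, $(u,v)$ is the solution in Theorem~\ref{main}.

\begin{Lemma}\label{bounds}
We have $(u,v)>0$ for $t>0$, $y\geq0$. Moreover, for every $\delta>0$,
$(u,v)\leq(1+2\delta)E$ everywhere once $t$ is large enough.
\end{Lemma}

\begin{proof}
As $v$ is bounded, $|f(v)|\leq M|v|$ for some $M$, and Lemma~\ref{mp} gives
$(u,v)\geq0$. We apply the strong maximum principle and Hopf's lemma
\cite[Chapter~3]{PW} to $\partial_tv-d\Delta v+Mv\geq0$. They show that, for
$t>0$, $v>0$ if $y>0$, and $\partial_yv>0$ at any zero of $v$ with $y=0$. Such a
zero would give $\cB(u,v)<0$, so $v>0$. A zero of $u$ would then give
$\cR(u,v)<0$, so $u>0$.

Next, let $A:=\sup v$ and $\beta>0$, put $\omega:=\mu d\beta/(2\nu+d\beta)$, and
consider
\[
(\bar u,\bar v):=(1+\delta)E
+Ae^{-\omega t}\Big(\frac{2\nu+d\beta}\mu,\ 1+e^{-\beta y}\Big).
\]
This pair satisfies $\cB=\cR=0$ and
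$\partial_t\bar v-d\Delta\bar v\geq-A(2\omega+d\beta^2)$. Where $v>\bar v$ we have
$v\in[1+\delta,A]$, so $f(v)$ is at most a negative constant independent of
$\beta$. Hence, for $\beta$ small, Lemma~\ref{mp} applies to
$(\bar u-u,\bar v-v)$ with $M=0$, and $(u,v)\leq(\bar u,\bar v)$.
\end{proof}

\section{Invasion and spreading}\label{s:spread}

\subsection{A benchmark: a Gaussian on the line}

Let $\UU(z)$ be a positive multiple of $e^{-az-\alpha(z-\theta)^2}$, with
$\alpha>0$, and put $p:=2\alpha(z-\theta)$. Then $\UU'/\UU=-(a+p)$ and, because
$e^s\geq1+s$,
\[
\frac{\UU(z-h)}{\UU(z)}=e^{ah}e^{ph-\alpha h^2}\geq e^{ah}(1+ph-\alpha h^2).
\]
Integrating against $K_L(h)$, we obtain for all $c,z\in\RR$
\begin{equation}\label{line}
\frac{c\,\UU'+D\J\UU}{\UU}\geq
D\vp_L(a)-ca+p\big(D\vp_L'(a)-c\big)-\alpha D\vp_L''(a).
\end{equation}
If $c$ is the group velocity $D\vp_L'(a)$, the term in $p$ disappears. The
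Gaussian then grows, in the frame moving with speed $c$, at least as fast as
$e^{-az}$ does, up to an error $O(\alpha)$ which is uniform in $z$. For the
system, we shear the Gaussian in the field so that the same cancellation takes
place in the field and on the road.

\subsection{Gaussian sub-solutions}

Suppose that $\rho,\sigma>0$, $a,c,m\in\RR$ and $b>-\nu/d$ satisfy
\begin{gather}
2d(a+mb_+)=c=D\vp_L'(a)-mg'(b),\label{velocity}\\
\min\big\{\rho+da^2+db_+^2,\ D\vp_L(a)-g(b)\big\}\geq ca+3\sigma.\label{growth}
\end{gather}
Set
\[
\theta:=\frac{dm}{\nu+db},\qquad
\alpha:=\frac\sigma{2d(2+m^2)+D\vp_L''(a)+2m\theta g'(b)},
\]
where all the terms in the last denominator are nonnegative. Define
\begin{gather*}
P(z,y):=az+by+\alpha(z+my)^2+\alpha y^2,\\
\VV(z,y):=e^{-P(z,y)},\qquad
\UU(z):=\frac{\nu+db}\mu\,e^{2\alpha\theta z}\,\VV(z,0),\qquad
\Phi_\eta:=(\UU,\VV)-\eta E.
\end{gather*}
For $\eta>0$, each component of $\Phi_\eta$ is negative outside a compact set. On
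the other hand, $\Phi_\eta$ is positive on any given compact set if $\eta$ is
small.

\begin{Lemma}\label{sub}
For all small $\eta>0$, the pair
$(\underline u,\underline v):=e^{\sigma t}\Phi_\eta(x-ct,y)$ satisfies
\[
\cB(\underline u,\underline v)\leq0,\qquad
\cR(\underline u,\underline v)\leq0,\qquad
\partial_t\underline v-d\Delta\underline v\leq\rho\underline v
\quad\text{wherever }\underline v>0.
\]
\end{Lemma}

\begin{proof}
\emph{The exchange condition.} On $y=0$,
\[
-d\partial_y\VV+\nu\VV=(\nu+db)(1+2\alpha\theta z)\VV\leq\mu\UU.
\]
Since $\cB(E)=0$, this is the first inequality.

\smallskip
\emph{The road.} The function $\UU$ has the form considered in \eqref{line}.
Using $e^s\geq1+s$ again, together with $\mu\nu\theta/(\nu+db)=mg'(b)$ and
$2\alpha z=p+2\alpha\theta$, we get
\[
\frac{\nu\VV(z,0)-\mu\UU}{\UU}=\frac{\mu\nu}{\nu+db}\,e^{-2\alpha\theta z}-\mu
\geq-g(b)-mg'(b)(p+2\alpha\theta).
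\]
Add this to \eqref{line}. The terms in $p$ cancel by \eqref{velocity}, so
\eqref{growth} and the choice of $\alpha$ give
\[
c\,\UU'+D\J\UU+\nu\VV(z,0)-\mu\UU\geq2\sigma\UU.
\]
Therefore
$\cR(\underline u,\underline v)\leq
e^{\sigma t}\big(\sigma(\UU-\eta\nu/\mu)-2\sigma\UU\big)\leq0$.

\smallskip
\emph{The field.} We have $c\,\partial_z\VV+d\Delta\VV+\rho\VV=F\VV$, where
\[
F:=\rho-c\,\partial_zP+d|\nabla P|^2-2d(2+m^2)\alpha.
\]
With $S:=2\alpha(z+my)$, the gradient of $P$ is $(a+S,\ b+mS+2\alpha y)$. Since
$y\geq0$,
\[
(\partial_zP)^2\geq a^2+2aS,\qquad(\partial_yP)^2\geq b_+^2+2b_+mS,
\]
the second inequality being trivial if $b\leq0$. When we insert these bounds in
$F$, the terms in $S$ cancel by \eqref{velocity}, and \eqref{growth} gives
$F\geq2\sigma$. In addition, $F\to+\infty$ at infinity, because the quadratic
part of $P$ is positive definite. So $F\geq\rho+\sigma$ outside a compact set
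$Q$. Take $\eta\leq(\sigma/\rho)\min_Q\VV$. Then $(F-\sigma)\VV\geq\rho\eta$ in
$Q$, and also outside $Q$ wherever $\VV>\eta$. At all these points,
\[
\partial_t\underline v-d\Delta\underline v-\rho\underline v
=e^{\sigma t}\big((\rho-\sigma)\eta-(F-\sigma)\VV\big)\leq0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{push}
Let $\eta$ be as in Lemma~\ref{sub}. Assume that $f(s)\geq\rho s$ on $[0,s_0]$,
with $s_0>0$, and let $\kappa_*:=s_0/\max_{y\geq0,\,z\in\RR}\VV$. If
$(u,v)(t_0,x_0+\cdot,\cdot)\geq\kappa\Phi_\eta$ for some $t_0\geq0$, $x_0\in\RR$
and $\kappa>0$, then
\[
(u,v)(t_0+t,x_0+ct+\cdot,\cdot)\geq\min\{\kappa e^{\sigma t},\kappa_*\}\,\Phi_\eta
\qquad\text{for all }t\geq0.
\]
\end{Lemma}

\begin{proof}
After a translation, $t_0=x_0=0$. Fix $T>0$. Since $(u,v)\geq0$, the hypothesis
persists when $\kappa$ is decreased, so we may assume that
$\kappa e^{\sigma T}\leq\kappa_*$. Let
$(U,V):=(u,v)-\kappa(\underline u,\underline v)$ for $0\leq t\leq T$. Where $V<0$
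we have $0\leq v<\kappa\underline v\leq s_0$, and thus
$\partial_tV-d\Delta V\geq f(v)-\rho\kappa\underline v\geq\rho V$. By
Lemma~\ref{mp}, $(U,V)\geq0$ at time $T$.
\end{proof}

We shall use Lemma~\ref{push} twice: with $c=0$ and $\rho$ close to $0$, and then
with $c$ close to $c_*$ and $\rho$ close to $r$.

\subsection{Invasion}

Let $Q_R:=[-R,R]\times[0,R]$.

\begin{Prop}\label{invasion}
Given $\delta\in(0,1/2)$ and $Y>0$, there is $R>0$ with the following property.
For every $\kappa_0>0$ there is $T>0$ such that, for any $t_0\geq0$ and
$x_0\in\RR$, the inequality $(u,v)(t_0,x_0+\cdot,\cdot)\geq\kappa_0E$ on $Q_R$
implies
\[
(u,v)(t,x_0,y)\geq(1-2\delta)E\qquad\text{for }t\geq t_0+T,\ 0\leq y\leq Y.
\]
\end{Prop}

\begin{proof}
Let $s_0:=1-\delta$. For all small $\rho>0$ we have $f(s)\geq\rho s$ on
$[0,s_0]$. Take
\[
a=c=m=0,\qquad b=-\frac{\nu\rho}{d(\mu+\rho)},\qquad\sigma=\frac\rho3.
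\]
Then $g(b)=-\rho$, so \eqref{velocity} and \eqref{growth} hold. Here $\alpha$ is
a fixed multiple of $\rho$, and $b=O(\rho)$. Consequently, as $\rho\to0$,
\[
\max\VV=e^{b^2/(4\alpha)}\to1,\qquad
\big(\UU(0),\VV(0,y)\big)=\Big(\frac\nu{\mu+\rho},\ e^{-by-\alpha y^2}\Big)\to E,
\]
uniformly for $y\in[0,Y]$. We can thus fix $\rho$, and then $\eta$, so small that
$\kappa_*\Phi_\eta(0,y)\geq(1-2\delta)E$ on $[0,Y]$.

Choose $R$ so that $Q_R$ contains the positivity sets of both components of
$\Phi_\eta$. Given $\kappa_0$, choose $\kappa>0$ with
$\kappa\Phi_\eta\leq\kappa_0E$, and $T$ with $\kappa e^{\sigma T}\geq\kappa_*$.
The conclusion follows from Lemma~\ref{push}.
\end{proof}

\subsection{Spreading speed}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
The reflection $x\mapsto-x$ preserves the hypotheses, so it is enough to consider
$x\geq0$.

\smallskip
\emph{Ahead of the front.} Let $a$ be a minimiser in \eqref{c*}, let
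$\beta:=B(a)_+$, and set
\[
(\bar u,\bar v):=Ae^{-a(x-c_*t)}\Big(\frac{\nu+d\beta}\mu,\ e^{-\beta y}\Big),
\]
with $A$ so large that $\bar v\geq v_0$ at $t=0$. From $c_*a=\Lambda(a)$ and
\eqref{Lambda} we get
\[
\partial_t\bar v-d\Delta\bar v=r\bar v,\qquad\cB(\bar u,\bar v)=0,\qquad
\cR(\bar u,\bar v)=\big(g(\beta)-g(B(a))\big)\bar u\geq0.
\]
As $f(v)\leq rv$, Lemma~\ref{mp} with $M=r$ yields $(u,v)\leq(\bar u,\bar v)$.
This proves the second limit.

\smallskip
\emph{Behind the front.} Let $0<c<c_*$. The function $\Lambda(a)-ca$ is positive
on $\RR$ and tends to $+\infty$ at infinity. Let $a$ be a point where it attains
its minimum, call this minimum $4\sigma$, and put
\[
b:=B(a),\qquad m:=B'(a),\qquad\rho:=r-\sigma.
\]
Note that $\rho>0$, because $4\sigma\leq\Lambda(0)=r$. The two expressions for
$\Lambda$ in \eqref{Lambda} give \eqref{growth}. Differentiating them, and using
$\Lambda'(a)=c$, gives \eqref{velocity}. Since $\rho<f'(0)$, we have
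$f(s)\geq\rho s$ on some interval $[0,s_0]$.

Fix $\delta$ and $Y$, and let $R$ be given by Proposition~\ref{invasion}. With
the present parameters, take $\eta$ so small that Lemma~\ref{sub} applies and
$\Phi_\eta>0$ on $Q_R$. The pair $(u,v)(1,\cdot,\cdot)$ is continuous and
positive, so it lies above $\kappa\Phi_\eta$ for some $\kappa\in(0,\kappa_*]$. By
Lemma~\ref{push}, there is $\kappa_0>0$ such that
\[
(u,v)(1+\tau,c\tau+\cdot,\cdot)\geq\kappa\Phi_\eta\geq\kappa_0E
\quad\text{on }Q_R,\qquad\text{for all }\tau\geq0.
\]
Proposition~\ref{invasion}, applied with $(t_0,x_0)=(1+\tau,c\tau)$, now provides
$T$ such that
\[
(u,v)(t,x,y)\geq(1-2\delta)E\qquad\text{for }0\leq x\leq c(t-1-T),\ 0\leq y\leq Y.
\]
Lemma~\ref{bounds} gives the matching upper bound. Since $c<c_*$, $\delta$ and
$Y$ are arbitrary, the first limit follows.
\end{proof}

\section{The influence of $D$ and $L$}\label{s:DL}

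\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
For $a>0$ we have $\Lambda(a)/a\geq r/a+da\geq c_K$. Both inequalities are
equalities if and only if $a=\sqrt{r/d}$ and $B(a)\leq0$. For this $a$, the
condition $B(a)\leq0$ reads $D\vp_L(a)-r\leq H(0)=r$, that is, $D\leq D_*$. As
the minimum in \eqref{c*} is attained, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(iii)]
The function
\[
\Theta(q):=r+d\big(H^{-1}(q)\big)_+^2=q-g\big(H^{-1}(q)\big)
\]
is continuous, non-decreasing, and independent of $D$ and $L$. From
$\Theta(q)\geq r$ and $q\leq\Theta(q)+\mu$ we get
\begin{equation}\label{Theta}
\Theta(q)\geq\max\{r,\gamma q\},\qquad\gamma:=\frac r{r+\mu}.
\end{equation}
Let $k_j:=\frac1{j!}\int_\RR x^jK(x)\,dx$. Write $a=s/\sqrt{DL^2}$ with $s>0$, so
that
\[
D\vp_L(a)=q_D(s):=D\vp_1\big(s/\sqrt D\big)=\sum_{n\geq1}k_{2n}s^{2n}D^{1-n}.
\]
Since $B(a)\leq H^{-1}(q_D(s))$, the two expressions in \eqref{Lambda} give
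\[
\Theta(q_D(s))\leq\Lambda(a)\leq\Theta(q_D(s))+\frac{ds^2}{DL^2}.
\]
Moreover $s^2\leq q_D(s)/k_2\leq\Theta(q_D(s))/(\gamma k_2)$. Dividing by $s$ and
minimising, we obtain \eqref{twosided} with
\[
C:=\frac d{\gamma k_2},\qquad W(D):=\inf_{s>0}\frac{\Theta(q_D(s))}s.
\]
The function $W$ is non-increasing, because $q_D(s)$ decreases with $D$. It is
continuous, because $\sqrt D\,W(D)=\inf_{s>0}\Theta(D\vp_1(s))/s$ is
non-decreasing. Finally, \eqref{Theta} implies both
$\Theta(q)\geq(r\gamma q)^{1/2}$ and $\Theta(q)\geq(r^3\gamma q)^{1/4}$. With
$q_D(s)\geq k_2s^2$ and $q_D(s)\geq k_4s^4/D$, these give
\[
W(D)\geq(r\gamma k_2)^{1/2},\qquad W(D)\geq(r^3\gamma k_4/D)^{1/4}.
\]
Hence $W(+\infty)>0$ and $W(0^+)=+\infty$.
\end{proof}

\section{Discussion}\label{s:disc}

Apart from its linearity and translation invariance, the proof of (i) and (ii)
uses three properties of the operator on the road: its sign at a minimum, its
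action on exponentials, and inequality \eqref{line}. This has two consequences.

First, neither the smoothness nor the compact support of $K$ matters.
Theorem~\ref{main} holds, with the same proof, for every even probability density
$K$ such that $\int_\RR K(x)e^{ax}dx<+\infty$ for all $a$. Indeed, all the
functions that we compare grow at most exponentially, so $\J$ acts on them. An
extension to rapidly decaying kernels was anticipated in \cite{BRR}.

Second, one may replace $\J$ by $\partial_{xx}$ and $\vp_L(a)$ by $a^2$.
Inequality \eqref{line} remains true, since $\UU''/\UU=(a+p)^2-2\alpha$. Parts
(i) and (ii) then give the spreading theorem of \cite{BRR2}, with $D_*=2d$.

As for the size of the speed, \eqref{twosided} confirms that a large range $L$
can compensate for a modest intensity $D$. The two parameters are however not
interchangeable. When $D\to+\infty$, the constant
$W(+\infty)=\inf_{s>0}\Theta(k_2s^2)/s$ depends on $K$ only through its second
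moment. When $D$ is fixed and $L\to+\infty$, the constant $W(D)$ involves the
higher moments as well.

\end{document}
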